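\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
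\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title{Large linear spaces of compatible Feigin-Odesskii brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct linear spaces of compatible Feigin-Odesskii Poisson brackets of arbitrarily large dimension,
whereas those coming from anticanonical divisors on surfaces have dimension at most $10$.
Namely, if $m=\gcd(n,k+1)^2/n$ is an integer, then every nonzero bracket $q_{n,k}(C)$ lies in such a space of dimension
$\lfloor m^2/4\rfloor+1$. For the brackets $q_{4m,2m-1}$ with $m\ge 6$ we classify all the spaces of dimension $>10$,
and we show that the maximal dimension is exactly $\lfloor m^2/4\rfloor+2$.
\end{abstract}

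\section{Introduction}

Poisson brackets are called {\it compatible} if all their linear combinations are Poisson.
We are interested in how many linearly independent compatible brackets one can find among the Feigin-Odesskii brackets
$q_{n,k}(C)$ on $\PP^{n-1}$ (see \cite{FO}). Here $C$ is a complex elliptic curve, and $n,k$ are coprime integers with $0<k<n-1$.
By an {\it FO bracket of type $(n,k)$} we mean a bracket obtained from some $q_{n,k}(C)$ by rescaling and a linear change of coordinates.
A {\it linear space of FO brackets} of this type is a linear space of bivectors on $\PP^{n-1}$ whose generic element is such a bracket.
All elements of such a space are Poisson, so they are compatible.

Odesskii and Wolf \cite{OW} found $9$-dimensional spaces of type $(n,1)$. Hua and Polishchuk \cite[Thm.\ 4.4]{HP} attached a linear space of FO brackets to
an exceptional pair on a surface $S$, and obtained $10$-dimensional spaces for two series of types.
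Using this theorem, Polishchuk and Rains \cite{PR} proved that every FO bracket lies in a $5$-dimensional space, and found further examples of dimensions up to $10$.
The construction cannot give more, since its parameter space $H^0(S,\omega_S^{-1})$ has dimension at most $10$.
Markarian and Polishchuk asked in \cite{MP2} whether any two compatible FO brackets of the same type come from a surface.
They obtained positive results for the types $(n,1)$ and $(5,2)$ in \cite{MP1,MP2}.

In this paper we give a different construction, which produces spaces of unbounded dimension.
It applies whenever $n$ divides $(k+1)^2$, that is, for
\begin{equation}\label{type-eq}
(n,k)=(mh^2,\ mhb-1),\qquad 0<b<h,\quad \gcd(b,h)=1.
\end{equation}
We show that every FO bracket of such a type lies in a linear space of FO brackets of dimension
$$\lfloor m^2/4\rfloor+1,\qquad\text{and of dimension}\quad \lfloor m^2/4\rfloor+2\quad\text{if } h=2$$
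(see Theorem \ref{construction-thm}). For example, $q_{24,11}(C)$ lies in an $11$-dimensional space, and for $n$ divisible by $8$ we get $n^2/64+2$
independent compatible brackets on $\PP^{n-1}$. This order of growth is the largest possible, since FO brackets of a given type depend on at most $n^2+1$ parameters.
The question of Markarian and Polishchuk has a negative answer already for the type $(8,3)$ (see Remark \ref{surface-rem}).

Our second result says that for $h=2$ the construction is optimal. We prove that for $m\ge 6$ {\it every} linear space of FO brackets of type $(4m,2m-1)$
of dimension $>10$ is given by our construction, and that the maximal dimension is exactly $\lfloor m^2/4\rfloor+2$ (see Theorem \ref{max-thm}).
We do not determine the maximal dimension for the other types. In particular, we do not know whether our spaces are optimal for $h\ge 3$ and large $m$.

The idea of the construction is simple. For the types \eqref{type-eq} the FO bracket is the Sklyanin bracket \cite{Sk1} on a space of $h\times h$ matrices
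of theta functions (cf.\ \cite{HM,HP2}). Odesskii and Sokolov \cite{OS} observed that shifting the argument of this bracket along a certain $m$-dimensional subspace
gives $m$ compatible {\it linear} brackets. This subspace consists of the scalar matrices. We let the shift depend linearly on the trace of the matrix, and this gives compatible quadratic brackets.
For the converse, we show that a space of dimension $>10$ contains an affine line of isomorphic brackets, and we classify such lines.
As in \cite{MP1,MP2}, the classification uses the structure of the bracket near points where its rank drops.

Section \ref{FO-sec} contains the formulas for the brackets, and Section \ref{construction-sec} contains the construction.
In Section \ref{max-sec} we study first order deformations and reduce the upper bound to a description of the operators $X$ such that $e^{tX}$
moves the bracket along a line. These operators are found in Section \ref{lines-sec}.

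\medskip\noindent
{\it Conventions.} We write $\PP V$ for the space of lines in $V$, and identify bivectors on $\PP V$ with traceless tensors in $S^2V^*\ot\bigwedge^2V$.
For a tensor $w$ in the latter space, $w(x,x')\in\bigwedge^2V$ is its value on the {\it inputs} $x,x'\in V$, and $w(x,x';\xi,\xi')$ is the result of contracting the two {\it outputs}
with $\xi,\xi'\in V^*$. The actions of $\GL(V)$ and $\gl(V)$ on tensors are denoted by a dot. Scalars act trivially.

\section{Feigin-Odesskii brackets and the elliptic $r$-matrix}\label{FO-sec}

\subsection{Formula for the Hamiltonian vector fields}

Fix a nonzero differential $dz$ on $C$. Let $A$ and $B$ be stable bundles with $\mu(A)<\mu(B)$, and set $V=\Hom(A,B)$.
We represent elements of $V^*=\Ext^1(B,A)$ by finite collections $\eta$ of polar parts of sections of $\underline{\Hom}(B,A)$,
so that $\eta(L)=\sum\Res\tr(\eta L)dz$. If $\eta(L)=0$, then by Serre duality $\eta L$ and $L\eta$ are the polar parts of rational endomorphisms
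$S_A$ of $A$ and $S_B$ of $B$. The Massey product $MP(L,\eta,L)$ defines a bivector $\Pi_{A,B}$ on $\PP V$, given up to sign by
\begin{equation}\label{Massey-eq}
\eta\mapsto S_BL-LS_A \mod \CC L.
\end{equation}
By \cite[Lem.\ 2.1]{HP}, the bracket $q_{n,k}(C)$ is given by the same Massey product for the pair $(F[-1],\OO_C)$, where $F$ is stable of degree $n$ and rank $k$.
Every pair $(A,B)$ can be brought to this form by an autoequivalence of $D^b(C)$, so $\Pi_{A,B}$ is Poisson.
We will also use the standard fact that an FO bracket is invariant under a finite Heisenberg group acting irreducibly on $V$ (see \cite{FO,Od}).

\subsection{Separating the trace}

Let $(n,k)$ be as in \eqref{type-eq}. The degree and rank of $F\oplus\OO_C$ form the vector $mh\cdot(h,b)$.
Apply an autoequivalence sending the class $(h,b)$ to the class of a point. Up to a shift, it takes $(F[-1],\OO_C)$ to a pair $(A,B)$
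of stable bundles of rank $h$ with $\deg B-\deg A=mh$. By \cite{At}, we have $B\simeq A\ot M$ for a line bundle $M$ of degree $m$, and
$\underline{\End}(A)$ is the direct sum of all the $h$-torsion line bundles $\LL_\gamma$. Hence,
$$V=\bigoplus_\gamma U_\gamma=U\oplus V',\qquad U_\gamma=H^0(\LL_\gamma\ot M),\quad U=U_0=H^0(M),\quad V'=H^0(\fsl(A)\ot M).$$
Any of the bundles $\LL_\gamma\ot M$ can be used as $M$, so all the $U_\gamma$ play the same role.
We extend elements of $U^*$ and of $\End(U)$ by zero on $V'$, and elements of $\GL(U)$ by the identity.

Since $H^*(\fsl(A))=0$, for a collection $\theta$ of polar parts of endomorphisms there is a unique traceless rational endomorphism $\rho(\theta)$ whose polar parts
are the traceless parts of $\theta$. The scalar parts of $S_A$ and $S_B$ cancel in \eqref{Massey-eq}. So $\Pi_{A,B}$ lifts to the tensor $\Pi$ given by
\begin{equation}\label{lift-eq}
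\Pi(L,L;\eta,\cdot)=\rho(L\eta)L-L\rho(\eta L),
\end{equation}
which does not depend on the choice of $M$. Taking $\eta$ with simple poles, we can rewrite this, up to sign, as
\begin{equation}\label{r-eq}
\Pi(L,L)=[r(z,z'),L(z)\ot L(z')].
\end{equation}
Here $r$ is the Szeg\"o kernel of $\fsl(A)$ (see \cite[Sec.\ 5.1]{HP}), that is, Belavin's elliptic $r$-matrix.
Since $\rho$ takes traceless values, the components of $\det L\in H^0(M^h)$ are Casimir functions of $\Pi$.

\begin{lemma}\label{decomp-lem}
(i) The tensor $\Pi$ is traceless, and $\Pi=\Pi^0+\Pi^++\Pi^-$, where
$$\Pi^0:S^2V'\to{\textstyle\bigwedge^2}V',\qquad \Pi^+:S^2V'\to U\ot V',\qquad \Pi^-:U\ot V'\to{\textstyle\bigwedge^2}V'.$$
(ii) Let $f\in U$ be a nonzero section with divisor $D$. Identify $\nu\in H^0(\fsl(A)|_D)$ with the functional on $V'$ given by the polar part $\nu/f$.
Then the bracket $[\xi,\xi']_f=2\Pi(f,\cdot\,;\xi,\xi')$ on $V'^*$ is the commutator in $H^0(\fsl(A)|_D)\simeq\fsl_h\ot H^0(\OO_D)$. In particular, it is nonzero.
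\end{lemma}

\begin{proof}
(i) Substitute $L=f+u$, with $f\in U$ and $u\in V'$, into \eqref{r-eq}. We have $[r,f\ot f]=0$. Both partial traces of $[r,f\ot u+u\ot f]$ vanish,
and so does the full trace of $[r,u\ot u]$. This gives the decomposition. It shows that no component of $\Pi$ has both an input and an output in $U$.
The same holds for every $U_\gamma$, so $\Pi$ is traceless.

(ii) The restriction of $V'$ to $D$ is an isomorphism, since $H^*(\fsl(A))=0$. For $\eta=\nu/f$, the part of \eqref{lift-eq} linear in $f$ is $f\rho([u,\nu]/f)$.
Its restriction to $D$ is $[u,\nu]$.
\end{proof}

For $Y\in\End(U)$ we write $Y\Pi^+$ and $\Pi^-Y$ for the compositions with $Y$ in the factor $U$. Thus, for $g\in\GL(U)$,
\begin{equation}\label{action-eq}
g\cdot\Pi=\Pi^0+g\Pi^++\Pi^-g^{-1},\qquad Y\cdot\Pi=Y\Pi^+-\Pi^-Y.
\end{equation}

\subsection{Case of rank 2}\label{rank2-sec}

Let $h=2$. We label the elements of the group $\Pic(C)[2]$ by $0,1,2,3$, and write $L=f_0+\sum f_i\sigma_i$, where $f_\gamma\in U_\gamma$ and $\sigma_i$ are the Pauli matrices. Then
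$$r=\tfrac12\sum\varphi_i(z-z')\,\sigma_i\ot\sigma_i,\qquad \varphi_i(z)=\sqrt{\wp(z)-e_i}=z^{-1}+\ldots.$$
For a cyclic permutation $(i,j,l)$ of $(1,2,3)$, set
$$(R_iP)(z,z')=\varphi_j(z-z')P(z,z')-\varphi_l(z-z')P(z',z).$$
We expand \eqref{r-eq} and divide $\Pi$ by a numerical constant. The result is that $\Pi(L,L)$ has the components
\begin{equation}\label{components-eq}
R_i(f_j\ot f_l)\in U_0\ot U_i,\qquad -R_i(f_0\ot f_i)\in U_j\ot U_l,
\end{equation}
those obtained from these by skew-symmetry, and no others. In particular, $\Pi^0=0$.

The functions $\varphi_i$ are odd, so $R_i^2=e_l-e_j$. Hence, for every ordering $(\alpha,\beta,\gamma,\delta)$ of the four indices, the component
$R:U_\alpha\ot U_\beta\to U_\gamma\ot U_\delta$ of $\Pi$ is {\it bijective}. If $f\in U_\alpha$ vanishes at a point $p$, then
\begin{equation}\label{eval-eq}
R(f\ot g)(\cdot,p)=\pm g(p)\,\varphi_{\alpha+\gamma}(\cdot-p)f.
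\end{equation}
If $f$ has simple zeros $p_1,\ldots,p_m$, then the evaluations at these points form a basis of $U_\gamma^*$ for every $\gamma\ne\alpha$. So \eqref{eval-eq} shows that
the tensor $R(f\ot g)$ has rank $m$ if one of the sections $f,g$ is nonzero and the other is generic.

\begin{lemma}\label{invariants-lem}
An FO bracket $w$ of type $(4m,2m-1)$ determines the Weierstrass invariants $g_2(w)$, $g_3(w)$ of the pair $(C,dz)$.
The FO brackets with given invariants form one closed $\SL(V)$-orbit. On a linear space of FO brackets,
$g_2$ and $g_3$ generically agree with homogeneous polynomials of degrees $4$ and $6$.
\end{lemma}

\begin{proof}
Since the components $R$ are injective, $\{L:\Pi(L,L)=0\}=\bigcup U_\gamma$. So $\Pi$ determines the subspaces $U_\gamma$ up to order.
Let $c(\alpha\beta\gamma\delta)$ be the scalar given by the composition $U_\alpha\ot U_\beta\to U_\gamma\ot U_\delta\to U_\alpha\ot U_\beta$.
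It is invariant under double transpositions, and $c(0ijl)=e_j-e_l$ for all orderings of $i,j,l$.
Hence the numbers $c(\alpha\beta\gamma\delta)+c(\alpha\delta\gamma\beta)$ are $3e_1,3e_2,3e_3$, and they determine $g_2,g_3$.
Conversely, $(C,dz)$ determines the orbit, since $M$ is unique up to translation.

The Heisenberg group permutes the $U_\gamma$, so it preserves a Hermitian form for which they are orthogonal.
For this form, the value at $\Pi$ of the moment map of $\SL(V)$ commutes with an irreducible group, so it is zero.
By the Kempf-Ness theorem \cite{KN}, the orbit of $\Pi$ is closed and $\Pi$ has minimal norm in it.
It follows that for any fixed Hermitian form $|e_i(w)|\le \mathrm{const}\cdot\|w\|^2$ for all FO brackets $w$.
On a linear space of FO brackets, $g_2$ and $g_3$ have constructible graphs, so they are generically rational functions. They are homogeneous of degrees $4$ and $6$,
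and by our estimate they have no poles.
\end{proof}

\section{Compatible brackets from linear spaces of matrices}\label{construction-sec}

\begin{theorem}\label{construction-thm}
Let $\Pi$ be an FO bracket of type \eqref{type-eq}.

\noindent
(i) Let $\XX\subset\End(U)$ be a linear subspace. Assume that $X^2=0$ for all $X\in\XX$, or that $h=2$ and $X^2$ is a scalar for all $X\in \XX$. Then
$$W_\XX=\CC\Pi+\XX\cdot\Pi$$
is a linear space of FO brackets of dimension $\dim\XX+1$.

\noindent
(ii) The bracket $\Pi$ lies in a linear space of FO brackets of dimension $\lfloor m^2/4\rfloor+1$. If $h=2$, it lies in one of dimension $\lfloor m^2/4\rfloor+2$.
\end{theorem}

\begin{proof}
(i) By \eqref{action-eq},
$$\la\Pi+X\cdot\Pi=\la\Pi^0+(\la+X)\Pi^++\Pi^-(\la-X).$$
If $X^2=0$ and $\la\neq0$, this equals $\la\, g\cdot\Pi$ for $g=1+X/\la$. If $h=2$ and $\la^2-X^2=\mu^2$ is a nonzero scalar, then it equals $\mu\, g\cdot\Pi$
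for $g=(\la+X)/\mu$, because $\Pi^0=0$. So a generic element of $W_\XX$ is an FO bracket.

Suppose that $\la\Pi+X\cdot\Pi=0$. By Lemma \ref{decomp-lem}(ii), $X=\la$. In the first case this gives $\la=0$.
In the second case we also have $2\la\Pi^+=0$, so $\la=0$ by \eqref{components-eq}.

(ii) Write $U=U'\oplus U''$ with $\dim U'=\lfloor m/2\rfloor$, and take $\XX=\Hom(U'',U')$.
For $h=2$ we add the operator equal to $1$ on $U'$ and to $-1$ on $U''$. It anticommutes with $\Hom(U'',U')$.
\end{proof}

\begin{remark}\label{surface-rem}
Let $h=2$, $m\ge2$, and let $X\neq0$ satisfy $X^2=0$. Then the compatible FO brackets $\Pi$ and $\Pi+X\cdot\Pi$ do not come from two smooth anticanonical divisors
on a surface $S$ as in \cite[Thm.\ 4.4]{HP}. Indeed, otherwise $\Pi+tX\cdot\Pi$ would correspond to a pencil of sections $s_t$ of $\omega_S^{-1}$.
By Lemma \ref{invariants-lem}, the period lattice of the form $\Res(1/s_t)$ on the curve $s_t=0$ would not depend on $t$.
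So the pencil would have trivial monodromy. By the invariant cycle theorem, this contradicts the assumption $H^1(S,\OO_S)=0$ of that construction.
\end{remark}

\section{The maximal dimension for the type $(4m,2m-1)$}\label{max-sec}

From now on $h=2$ and $m\ge 6$.

\begin{theorem}\label{max-thm}
Let $W$ be a linear space of FO brackets of type $(4m,2m-1)$, where $m\ge 6$. If $\dim W>10$, then $W$ is one of the spaces $W_\XX$ of Theorem \ref{construction-thm}.
The maximal dimension of a linear space of FO brackets of this type is $\lfloor m^2/4\rfloor+2$, and every FO bracket of this type lies in a space of that dimension.
\end{theorem}

The main ingredient is the following result, which we prove in Section \ref{lines-sec}.

\begin{prop}\label{lines-prop}
Let $X\in\gl(V)$ be a nilpotent operator with $X\cdot(X\cdot\Pi)=0$. Then $X^2=0$ and $X\in\End(U_\gamma)$ for some $\gamma$.
\end{prop}

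\subsection{First order deformations}

Choosing bases in the spaces $U_\gamma$ for the curves $\CC/(\ZZ+\tau\ZZ)$, we get a holomorphic family of brackets $\Pi_\tau$ on a fixed space $V=\bigoplus U_\gamma$.
Every FO bracket has the form $\la\, g\cdot\Pi_\tau$. Let $\Pi=\Pi_\tau$ and $\dot\Pi=\pa_\tau\Pi_\tau$, and set
$$T=\gl(V)\cdot\Pi+\CC\Pi+\CC\dot\Pi,\qquad \EE=\{Y\Pi^++\Pi^-Y'\ :\ Y,Y'\in\End(U)\}.$$
An element of $\EE$ determines $Y$ and $Y'$, since the components $R$ are bijective. All our tensor spaces are graded by $\Pic(C)[2]$, and $\Pi$, $\dot\Pi$ and $\EE$ have degree $0$.

\begin{lemma}\label{rigidity-lem}
Let $w=Y\cdot\Pi+\mu\Pi+\nu\dot\Pi$, where $Y$ has degree $0$. Assume that $w(\cdot,\cdot\,;\phi,\cdot)=\Pi(\cdot,\cdot\,;\phi',\cdot)$ for some $\phi,\phi'\in U^*$ with $\phi\ne0$.
Then $\nu=0$ and $Y\in\End(U)+\CC\id_V$. In particular, $w\in\EE$.
\end{lemma}

\begin{proof}
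We will recover the elliptic normal curves $C\subset\PP U_i^*$ from the Hamiltonian vector field of $\phi$.
Take a generic $f\in U_1$. The operator $2\Pi(f,\cdot\,;\phi,\cdot)$ exchanges $U_2$ and $U_3$. Let $D_f$ be the restriction of its square to $U_2$.
By \eqref{components-eq}, the evaluation at a zero $p$ of $f$ is an eigenvector of $D_f^*$ with the eigenvalue $-\phi(\varphi_1(\cdot-p)f)^2$.

We claim that these $m$ eigenvalues are distinct. The variety of triples $(f,p,p')$ with $p\neq p'$ and $f(p)=f(p')=0$ is irreducible.
So otherwise, for all $p\neq p'$ and some choice of sign, $\phi$ would vanish on
$$\bigl(\varphi_1(\cdot-p)\pm\varphi_1(\cdot-p')\bigr)H^0(\LL_1\ot M(-p-p'))=H^0(M(-D)).$$
Here $D$ is the zero divisor of the first factor, which has degree $2$. A point $a$ with $\wp(a-p)\neq\wp(a-p')$ does not lie in $D$,
so there are two disjoint divisors $D$, $D'$ of this form. But $H^0(M(-D))+H^0(M(-D'))=U$, which contradicts $\phi\neq0$.

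Now $\Pi+\epsilon w$ is the bracket of a curve $C_\epsilon$ over $\CC[\epsilon]/(\epsilon^2)$, written in some trivializations of the spaces $U_\gamma$.
This gives a first order deformation of $C\subset\PP U_2^*$, and the description of $D_f$ applies to $C_\epsilon$.
By assumption, the operator $D_f$ associated with $\Pi+\epsilon w$ and $\phi-\epsilon\phi'$ does not depend on $\epsilon$. Hence its eigenlines do not depend on $\epsilon$.
So the normal vector field of our deformation vanishes at the zeros of a generic $f$, and therefore it vanishes identically.
It follows that $\nu=0$ and that the vector field of $Y|_{U_2}$ is tangent to $C$. Thus $Y|_{U_2}$ is a scalar $y_2$. Similarly, $Y|_{U_i}=y_i$ for $i=1,3$.

Finally, the component $U_j\ot U_l\to U_0\ot U_i$ of our assumption gives $\phi'=Y^*\phi+(\mu+y_i-y_j-y_l)\phi$ for each $i$. Hence $y_1=y_2=y_3$.
\end{proof}

\begin{corollary}\label{rigidity-cor}
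Let $w=Y\cdot\Pi+\mu\Pi+\nu\dot\Pi$ with $Y\in\gl(V)$. If $w\in\EE$, then $\nu=0$ and $Y\in\End(U)+\CC\id_V$.
If $w=0$, then $\mu=\nu=0$ and $Y$ is a scalar.
\end{corollary}

\begin{proof}
Let $w\in\EE$. A homogeneous component $Y'$ of $Y$ of nonzero degree annihilates $\Pi$. For $f\in U_\gamma$ this gives $\Pi(f,Y'f)=0$, so $Y'=0$.
Now apply Lemma \ref{rigidity-lem}. For the last assertion we can assume that $Y\in\End(U)$, and then $w=(\mu+Y)\Pi^++\Pi^-(\mu-Y)$.
\end{proof}

\begin{lemma}\label{second-form-lem}
Let $X\in\End(U)$ be a nonzero operator with $X^2=0$. If $w\in T$ and $X\cdot w\in T+\EE$, then $w\in\EE$.
\end{lemma}

\begin{proof}
We can assume that $w$ is homogeneous. Suppose first that it has degree $0$. Then every component of $w$ involves $U$ exactly once, so
$$(X\cdot w)(\cdot,\cdot\,;\psi,\cdot)=w(\cdot,\cdot\,;X^*\psi,\cdot)\quad\text{for }\psi\in U^*.$$
Write $X\cdot w=w'+w''$, where $w'\in T$ has degree $0$ and $w''\in\EE$. Taking $\psi\neq0$ with $X^*\psi=0$, we see that Lemma \ref{rigidity-lem} applies to $w'$.
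So $X\cdot w\in\EE$. Taking now $\psi$ with $X^*\psi\ne0$, we see that the lemma applies to $w$.

Suppose next that $w$ has nonzero degree, say $1$. Then $w=Y\cdot\Pi$ and $X\cdot w=Y'\cdot\Pi$, where $Y$ and $Y'$ exchange $U_0$ with $U_1$ and $U_2$ with $U_3$.
We have to show that $Y=0$. We evaluate the equation $X\cdot w=Y'\cdot\Pi$ at $(f,f)$ for $f\in U_\gamma$.

Let $f\in U_2$ be generic, let $p$ be any zero of $f$, and set $f_p=\varphi_2(\cdot-p)f\in U$. By \eqref{eval-eq}, we get
$$(Yf)(p)\,Xf_p=(Y'f)(p)\,f_p.$$
Here $f_p$ is a generic element of $U$, so $f_p$ and $Xf_p$ are linearly independent. Hence $Yf$ and $Y'f$ vanish at all zeros of $f$, and so they are zero.
Thus $Y$ and $Y'$ vanish on $U_2$, and similarly on $U_3$.
For $f\in U_0$ the injectivity of $R$ gives
$$Xf\ot Yf+f\ot(YXf+Y'f)=0,$$
so $Y$ and $Y'$ vanish on $U_0$. For $f\in U_1$ we have $(X\cdot w)(f,f)=0$, so $Y'f=0$.

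Thus $X\cdot w=0$, and $Y$ reduces to a map $U_1\to U_0$. The component $U_0\ot U_2\to U_0\ot U_3$ of the equation $X\cdot w=0$ is
$$(XY\ot1)R(f\ot g)=(Y\ot1)R(Xf\ot g).$$
Recall that $R(f\ot g)\in U_1\ot U_3$ has rank $m$ for $f\neq0$ and generic $g$. Taking $f\neq 0$ with $Xf=0$, we get $XY=0$. Taking $f$ with $Xf\neq0$, we then get $Y=0$.
\end{proof}

\subsection{Proof of the upper bound}

We need a fact from linear algebra. Its first part is known (see \cite{MOR}).

\begin{lemma}\label{matrices-lem}
A linear space $\XX$ of $m\times m$ matrices with square zero has dimension $\le\lfloor m^2/4\rfloor$.
For every $m\neq2$, a linear space of $m\times m$ matrices with scalar squares has dimension $\le\lfloor m^2/4\rfloor+1$.
\end{lemma}

\begin{proof}
There are finitely many nilpotent orbits, so $\XX\subset[\gl_m,X]$ for generic $X\in\XX$. Let $d$ be the rank of $X$.
In a basis adapted to $X$, with blocks of sizes $d,m-2d,d$, the elements of $\XX$ have the form
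$$\begin{pmatrix}a&u&c\\0&0&v\\0&0&-a\end{pmatrix},\qquad a^2=0,\quad [a,c]+uv=0.$$
Since $\tr(uv)=0$, the pairs $(u,v)$ form an isotropic subspace, of dimension $\le d(m-2d)$. Now consider the elements with $u=v=0$, and let $a_0$ be a generic one among their blocks $a$.
All these blocks lie in $[\gl_d,a_0]$, and if $a=0$ then $[a_0,c]=0$. So these elements form a space of dimension $\le d^2$. In total, $\dim\XX\le d(m-d)$.

Let $b(m)$ be the maximal dimension in the second case. If the quadratic form $X\mapsto X^2$ has rank $\le1$, we apply the first part to its kernel.
Otherwise, there are two anticommuting involutions in our space. They give a decomposition $\CC^m=\CC^2\ot\CC^{m/2}$ in which they are $\sigma_1\ot1$ and $\sigma_2\ot1$.
Their orthogonal complement consists of operators $\sigma_3\ot X'$ with $X'^2$ scalar, so the dimension is $\le2+b(m/2)$.
Since $b(1)=1$, we get $b(2)\le3$ and $b(4)\le5$, and the assertion follows by induction.
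\end{proof}

\begin{proof}[Proof of Theorem \ref{max-thm}]
By Theorem \ref{construction-thm} and Lemma \ref{matrices-lem}, it is enough to prove the first assertion.

\step{1}
Let $W^\circ\subset W$ be a dense Zariski open set of FO brackets on which $g_2$ and $g_3$ agree with the polynomials of Lemma \ref{invariants-lem}.
By Corollary \ref{rigidity-cor}, the map $(g,\la,\tau)\mapsto\la\, g\cdot\Pi_\tau$, where $g\in\PGL(V)$, is an immersion.
By Baire's theorem, one local branch $\FF$ of its image contains a neighborhood in $W$ of some $\Pi\in W^\circ$. We can assume that $\Pi=\Pi_\tau$ and $T_\Pi\FF=T$.
Then $W\subset T$, and we claim that
\begin{equation}\label{tangent-eq}
Y\cdot W\subset T\quad\text{whenever}\quad Y\in\gl(V),\ \ Y\cdot\Pi\in W.
\end{equation}
Indeed, for $w\in W$ and small $t$, both $Y\cdot(\Pi+tw)$ and $Y\cdot\Pi$ are tangent to $\FF$ at $\Pi+tw$. So the same is true for $Y\cdot w$ when $t\neq 0$, and we let $t\to0$.

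\step{2}
The condition that $g_2(\Pi+tw)$ and $g_3(\Pi+tw)$ do not depend on $t$ consists of $4+6$ homogeneous equations on $w\in W$. Since $\dim W>10$, it has a solution $w\ne0$.
By Lemma \ref{invariants-lem}, the whole line $\Pi+tw$ lies in the orbit of $\Pi$. The map from $\SL(V)$ to this orbit is a finite \'etale covering,
so $\Pi+tw=g(t)\cdot\Pi$ for a polynomial map $g:\CC\to\SL(V)$ with $g(0)=1$. Set $Y=g^{-1}g'=\sum_{j\le d}Y_jt^j$, where $X=Y_d\neq0$.
Differentiating, we get
\begin{equation}\label{ode-eq}
w=Y_0\cdot\Pi,\qquad Y'\cdot\Pi+Y\cdot(Y\cdot\Pi)=0.
\end{equation}
The coefficient of $t^{2d}$ gives $X\cdot(X\cdot\Pi)=0$. So the semisimple part of $X$ annihilates $\Pi$. It is traceless, so it is zero by Corollary \ref{rigidity-cor}.
By Proposition \ref{lines-prop}, $X^2=0$, and after changing $M$ we have $X\in\End(U)$.

We claim that all $Y_j$ lie in $\End(U)+\CC\id_V$. Let $j<d$, and assume this for the indices greater than $j$. The space $\EE$ is invariant under $\End(U)$, and $[X,Y_j]\cdot\Pi\in T$.
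So the coefficient of $t^{d+j}$ in \eqref{ode-eq} gives $X\cdot(Y_j\cdot\Pi)\in T+\EE$.
The claim for $Y_j$ now follows from Lemma \ref{second-form-lem} and Corollary \ref{rigidity-cor}.
After subtracting scalars from the $Y_j$, equation \eqref{ode-eq} becomes $(Y^2+Y')\Pi^++\Pi^-(Y^2-Y')=0$. Hence $Y'=0$, and $X\cdot\Pi=w\in W$.

\step{3}
By \eqref{tangent-eq} and Lemma \ref{second-form-lem}, $W\subset T\cap\EE$. By Corollary \ref{rigidity-cor}, this means that $W=\CC\Pi+\XX\cdot\Pi$ for a subspace $\XX\subset\End(U)$.
For $Z\in\XX$, \eqref{tangent-eq} shows that $Z\cdot(Z\cdot\Pi)=Z^2\Pi^++\Pi^-Z^2$ lies in $T\cap\EE$.
So it has the form $(\mu+Z_1)\Pi^++\Pi^-(\mu-Z_1)$, and $Z^2=\mu$ is a scalar.
\end{proof}

\section{Operators moving the bracket along a line}\label{lines-sec}

It remains to prove Proposition \ref{lines-prop}. We will compare $\PP V$ with its linear Poisson subspaces and quotients, which are generically symplectic.

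\subsection{Sections of a rank 2 bundle}

Let $G$ be a stable bundle of rank $2$ and degree $2d+1>0$. We equip $\PP_G=\PP H^0(G)$ with the bracket $\Pi_G=\Pi_{\OO,G}$.
The coordinates in the next lemma are a version of Sklyanin's separated variables \cite{Sk2}.

\begin{lemma}\label{Darboux-lem}
The bracket $\Pi_G$ is nondegenerate at every nowhere vanishing section. On a finite cover of $\PP_G$, its symplectic form is
$\omega=\sum_a dz_a\wedge d\log w_a$, where the $z_a$ are rational maps to $C$ and the $w_a$ are rational functions.
\end{lemma}

\begin{proof}
Let $x$ be a nowhere vanishing section. Choose a surjection $\pi$ from $G$ to a line bundle of large degree such that $\pi x$ has simple zeros $z_a$.
Let $w_a$ be the value $x(z_a)\in\ker\pi$ in a rational trivialization of $\ker\pi$. Since $\sum z_a$ does not depend on $x$, the form $\omega$ descends to $\PP_G$.
Near $z_a$, choose a frame of $G$ in which $\pi$ is the second coordinate. For $u,v\in H^0(G)$ we have
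$$(dz_a\wedge d\log w_a)(u,v)=\frac{u_1v_2-u_2v_1}{x_1x_2'}(z_a).$$
Let $\eta$ be a covector with $\eta(x)=0$, represented by polar parts away from the $z_a$. By \eqref{Massey-eq}, its image under $\Pi_G$ is $u=(S-\tr S)x$, where $S$ has the polar parts $x\eta$.
At $z_a$ we have $u_1=-S_{22}x_1$ and $u_2=S_{21}x_1$, so that $\pi Sv=(u_2v_1-u_1v_2)/x_1$.
The residue theorem for $(\pi Sv/\pi x)dz$ now gives $\eta(v)=\omega(u,v)$. This proves both assertions.
\end{proof}

Given a bracket on $\PP E$, we call a $\CC[[s]]$-lattice $\Lambda\subset E((s))$ {\it admissible} if the product of the bracket with $s$ is regular on the projective space $\PP\Lambda$ over $\CC[[s]]$.

\begin{lemma}\label{lattice-lem}
Every admissible lattice in $H^0(G)((s))$ is preserved by $s\pa_s$.
\end{lemma}

\begin{proof}
Write $\Lambda=g(s)H^0(G)[[s]]$, where the entries of $g$ are Laurent polynomials. Set $Z=g^{-1}\pa_sg$ and $\omega_s=g(s)^*\omega$.
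The pull-back of $\omega$ under $(x,s)\mapsto g(s)x$ is
$$\Omega=\omega_s+ds\wedge\iota_Z\omega_s.$$
A rational map from a normal variety to $C$ is regular in codimension one. So by Lemma \ref{Darboux-lem}, $\Omega$ has at most a logarithmic pole along $\PP_G\times\{0\}$.
On a finite cover, its residue is a combination of the forms $dz_a$ with constant coefficients. Thus the residue is a $1$-form of the first kind on a projective space, so it is zero.

Hence $\iota_Z\omega_s$ has no pole along $s=0$. By admissibility, neither does $s\omega_s^{-1}$. So $sZ$ is regular modulo scalars.
Its trace $s\pa_s\log\det g$ is also regular, so $sZ$ is regular.
\end{proof}

A subvariety of a smooth Poisson variety is {\it coisotropic} if the bivector vanishes on its conormal spaces at generic points.
The image of a closed coisotropic subvariety under a Poisson map has coisotropic closure. A clean intersection of a coisotropic subvariety with a Poisson submanifold is coisotropic in the latter.

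\begin{lemma}\label{coisotropic-lem}
(i) If $Z$ is coisotropic and $H$ is a Poisson divisor, then every component of $Z\cap H$ is coisotropic.

\noindent
(ii) Every nonempty closed coisotropic subvariety $Z\subset\PP_G$ contains a section vanishing on a divisor of degree $d$.
\end{lemma}

\begin{proof}
We can assume that $Z$ is irreducible.

(i) Let $f$ be a local equation of $H$, so that $\{\log f,\cdot\}$ is regular. We can assume that $f|_Z\neq0$. Let $Z_0$ be a component of $Z\cap H$.
Near a general point over $Z_0$, the normalization of $Z$ has analytic coordinates $t,x_1,x_2,\ldots$ such that $f$ is a power of $t$ and the $x_i$ are functions on the ambient variety.
If a function $P$ vanishes on $Z_0$, then on $Z$ we have $dP=a\,df/f+\sum a_idx_i$, where $a$ and $a_i$ are divisible by $t$.
The difference of the two sides is a conormal covector to $Z$. Evaluating the bivector on two such covectors gives $\{P,P'\}=O(t)$, as required.

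(ii) We use induction on $d$. The case $d=0$ is trivial, so let $d>0$. If a generic point of $Z$ is a nowhere vanishing section, then $\dim Z\ge d$ by Lemma \ref{Darboux-lem}.
So $Z$ meets the degeneracy divisor of $\Pi_G$, and by (i) we can replace $Z$ by a component of the intersection.
Thus we can assume that a generic $x\in Z$ has a nonzero divisor of zeros $D$.

By \eqref{Massey-eq}, $\PP_{G(-D)}$ with its own bracket is a Poisson subspace of $\PP_G$. Write $x=fx_1$, where $f$ is the equation of $D$ and $x_1$ has no zeros.
A tangent vector $\dot fx_1+f\dot x_1$ to $Z$ lies in $H^0(G(-D))$ only if it does not move $D$. So $Z$ meets $\PP_{G(-D)}$ cleanly at $x$, along a generic fiber of the map $x\mapsto D$.
We apply the induction hypothesis to the component of the intersection that passes through $x$.
\end{proof}

\subsection{Linear Poisson subspaces}

We normalize $A$ so that $\deg A=1$. For each $N\in\Pic^0(C)$ there is a nonsplit exact sequence
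$$0\to N\xrightarrow{\iota}A\xrightarrow{\pi}N'\to0,$$
where $\iota$ and $\pi$ span the corresponding $\Hom$-spaces. Set
$$K=K_N=\Hom(N',B)\subset V,\qquad Q=V/K=\Hom(N,B),\qquad K'_N=\Hom(A,N\ot M)\subset V.$$
These spaces have dimensions $2m-1$, $2m+1$ and $2m-1$. We write elements of $K$ as $a=\bar a\pi$.
The adjugate map, equal to $1$ on $U$ and to $-1$ on $V'$, exchanges $K_N$ with $K_N'$ and sends $\Pi$ to $-\Pi$.

\begin{lemma}\label{K-lem}
(i) The maps $\PP K\hookrightarrow\PP V\dashrightarrow\PP Q$ are Poisson for the brackets $\Pi_{N',B}$, $\Pi$ and $\Pi_{N,B}$.

\noindent
(ii) There is a generator $\theta\in\Hom(N,N')$ such that the map $\pa:K\to Q$, $a\mapsto\bar a\theta$, satisfies
\begin{align}
2\Pi(a,a';\beta,\xi)&=\beta(\pa a)\xi(a')+\beta(\pa a')\xi(a),\label{K1}\\
2\Pi(a,v;\beta,\beta')&=\beta(v)\beta'(\pa a)-\beta(\pa a)\beta'(v)\label{K2}
\end{align}
for $a,a'\in K$, $v\in V$, $\beta,\beta'\in K^\perp$ and $\xi\in V^*$. Up to a nonzero factor, $\pa$ is the derivative of the family of subspaces $K_N\subset V$.
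\end{lemma}

\begin{proof}
(i) Let $a\in K$ and $\eta(a)=0$. The class of $\eta\bar a$ in $\Ext^1(N',A)=(\CC\pi)^*$ is zero, so in \eqref{Massey-eq} we can take $S_A=S\pi$ for a rational map $S:N'\to A$.
We get $(S_B\bar a-\bar a\,\pi S)\pi$, which is formula \eqref{Massey-eq} for the pair $(N',B)$.
Similarly, let $\eta=\iota\beta$, where $\beta$ represents an element of $K^\perp=\Ext^1(B,N)$, and let $\eta(L)=0$.
Then we can take $S_A=\iota S$, where $S:A\to N$ has the polar parts $\beta L$. Composing \eqref{Massey-eq} with $\iota$, we get the formula for the pair $(N,B)$.

(ii) In the last computation take $L=a\in K$. Then $S\iota$ is regular, so it is a constant $2\la$. The connecting isomorphism $\Hom(N,N)\to\Ext^1(N',N)$ sends it to the class of $\pm\beta\bar a$.
Hence $\la=\beta(\bar a\theta)$ for a generator $\theta$ that does not depend on $a$ and $\beta$. We have $a\eta=0$ and $\rho(\eta a)=\iota S-\la$.
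So \eqref{lift-eq} gives $\Pi(a,a;\beta,\cdot)=\la a$, which is \eqref{K1}.

Next, differentiate \eqref{lift-eq} at $a$ in the direction $v$, and compose with $\iota$. We get $-\la v\iota-\bar a\,\pi\rho(\eta v)\iota$.
The map $\pi\rho(\eta v)\iota$ is regular, so it is a multiple of $\theta$. Thus
$$2\Pi(a,v;\beta,\beta')=-\beta(\pa a)\beta'(v)+c\,\beta'(\pa a),$$
where $c$ depends only on $\beta$ and $v$.
Skew-symmetry in $\beta,\beta'$ gives \eqref{K2}.

Finally, the derivative of the family of subbundles $N\subset A$ is an element of $\Hom(N,N')$.
It is nonzero, since it maps to the Kodaira-Spencer class in $\Ext^1(N,N)$.
\end{proof}

\subsection{Proof of Proposition \ref{lines-prop}}

We can assume that $X\neq0$. Set $I=\im X\subset V$ and $\Phi=\im X^*\subset V^*$. These spaces are dual via the pairing $\langle\phi,Xv\rangle=\phi(v)$.

\step{1} {\it We have $X^2=0$, and for every $N$ the pairing between $I\cap K_N$ and $\Phi\cap K_N^\perp$ is perfect.}

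The lattice $\Lambda=e^{X/s}V[[s]]$ is admissible, since $e^{-X/s}\cdot\Pi=\Pi-s^{-1}X\cdot\Pi$.
By Lemma \ref{K-lem}(i), the lattice $\Lambda\cap K((s))$ and the image of $\Lambda$ in $Q((s))$ are also admissible.
So both are preserved by $s\pa_s$, by Lemma \ref{lattice-lem}. Consider the subspace
$$\bar K=\{x(0)\ :\ x\in V[[s]],\ e^{X/s}x\in K((s))\},$$
which has the same dimension as $K$. We have $s\pa_s(e^{X/s}x)\equiv-s^{-1}e^{X/s}Xx \bmod\Lambda$.
So the invariance of the first lattice gives $\bar K\subset\ker X$, and that of the second gives $I\subset\bar K$. Hence $X^2=0$.

If $v$ and $Xv$ lie in $K$, then $v\in\bar K$, so $Xv=0$. Thus $XK\cap K=0$. The space $\bar K$ contains $XK$ and $K\cap\ker X$, so by a dimension count it is their direct sum.
It follows that $I=XK\oplus(I\cap K)$. It remains to note that $\Phi\cap K^\perp$ is the annihilator of $XK$ for our pairing.

\step{2} {\it Some identities.}
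Let $y=Xv$, $\phi=X^*\eta$, $\phi'=X^*\eta'$, $u\in\ker X$ and $\psi\in\ker X^*=I^\perp$. Since $X^2=0$, the equation $X\cdot(X\cdot\Pi)=0$ gives
\begin{align}
\Pi(y,u;\phi,\psi)&=0,\label{E1}\\
\Pi(y,y;\eta,\psi)&=2\Pi(y,v;\phi,\psi),\label{E2}\\
\Pi(v,u;\phi,\phi')&=\Pi(y,u;\eta,\phi')+\Pi(y,u;\phi,\eta').\label{E3}
\end{align}
Taking $\eta\in I^\perp$ in \eqref{E2}, we see that $\PP I$ is coisotropic. For $u=y$, each term in the right-hand side of \eqref{E3} equals twice the left-hand side, by \eqref{E2}.
So all three terms vanish, and
\begin{equation}\label{E4}
\Pi(y,y;\phi,\cdot)=0.
\end{equation}

\step{3} {\it Set $e(N)=\dim I\cap K_N$ and $e'(N)=\dim I\cap K'_N$. If $e(N_0)$ is greater than the generic value of $e$, then $e(N_0)=1$ and $e'(N)\ge2$ for some $N$.}

Let $\zeta$ be a local parameter at $N_0$. Consider the maps $I\to Q_N$ and $\Phi\to K_N^*$ over $\CC[[\zeta]]$.
Let $j$ be the smallest positive integer such that $\zeta^j$ is an elementary divisor of one of them. We compute over the ring $\CC[\zeta]/(\zeta^j)$, where all our identities remain valid.
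Over this ring both maps have constant rank. So $I\cap K$ and $\Phi\cap K^\perp$ are free modules of rank $e=e(N_0)$, and they are dual by Step 1.

The free module $I^\perp\cap K^\perp$ has rank $2m+1-\dim I+e>e$. So it contains an element $\psi$ such that $\psi(u)=1$ for some $u\in\ker X$.
Now \eqref{E1} and \eqref{K2} give
\begin{equation}\label{E5}
\phi(\pa y)=0\quad\text{for }y\in I\cap K,\ \phi\in\Phi\cap K^\perp.
\end{equation}

Suppose that $\zeta^j$ is an elementary divisor of $I\to Q_N$. The corresponding basis vectors $y$ of $I[[\zeta]]$ and $\psi$ of $K_N^\perp$ satisfy $\psi(y)=\zeta^j$.
Modulo $\zeta^j$ we have $y\in I\cap K$ and $\psi\in I^\perp\cap K^\perp$. Differentiating the relation $\psi(y)=\zeta^j$, we see that $\psi(\pa y)$ is a unit times $\zeta^{j-1}$, so it is nonzero.
Write $y=Xv$, and choose $\phi\in\Phi\cap K^\perp$ with $\phi(v)=1$. By \eqref{K1}, \eqref{K2} and \eqref{E5}, identity \eqref{E2} becomes $-\psi(\pa y)=\psi(\pa y)$, a contradiction.

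Hence $\zeta^j$ is an elementary divisor of $\Phi\to K_N^*$. In the same way we find a basis vector $\phi$ of $\Phi\cap K^\perp$ and a vector $u\in K\cap\ker X$ with $\la=\phi(\pa u)\neq0$.
If $e\ge2$, choose $\phi'\in\Phi\cap K^\perp$ and $y=Xv\in I\cap K$ with $\phi(v)=0$ and $\phi'(v)=1$. Then \eqref{E3} becomes $-\la=\la$, a contradiction. Thus $e=1$.

The map $I\to Q_N$ has no elementary divisors $\zeta,\ldots,\zeta^j$. So a generator of $I\cap K$ lifts to a vector $y\in I[[\zeta]]$ that lies in $K_N$ modulo $\zeta^{j+1}$.
Set $y'=dy/d\zeta$, and let $\det(\cdot,\cdot)$ be the polarization of $\det$. Since $\det y\equiv0\bmod\zeta^{j+1}$, we have $\det(y,y')=0$ in our ring.

Consider $x=2\Pi(u,y';\phi,\cdot)$. It lies in $I$ by \eqref{E1}, and $x\equiv-\la y'\bmod K$ by \eqref{K2}. So $x+\la y'$ is a multiple of $y$, and $\det(y',x)=-\la\det y'$.
On the other hand, $\det(L,\Pi(L,L;\phi,\cdot))=0$ for all $L$. Differentiating this at $L=y'$ in the direction $u$ and using \eqref{E4}, we get $\det(y',x)=0$.
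Since $\la\neq0$, it follows that $\det y'(0)=0$.

The restriction of $y'(0)$ to $N_0$ is a nonzero multiple of $\pa y(0)$. So $y(0)$ and $y'(0)$ are linearly independent maps of rank one with values in the same line subbundle $P\subset B$.
The point $\PP(I\cap K_{N_0})$ is coisotropic in $\PP K_{N_0}$. By Lemma \ref{coisotropic-lem}(ii), $y(0)$ vanishes on a divisor of degree $m-1$, so $\deg P=m$.
Thus $P=N\ot M$ for some $N$, and $e'(N)\ge2$.

\step{4} {\it We have $e(N)=e'(N)=0$ for all $N$.}

Suppose that the generic value of $e$ is positive. Then $e$ is constant by Step 3. So the spaces $I\cap K_N$ and $\Phi\cap K_N^\perp$ form subbundles of trivial bundles on $\Pic^0(C)$,
and these subbundles are dual to each other. Hence they have degree zero, so they are constant. This is impossible, since $K_{N_1}\cap K_{N_2}=0$ for $N_1\not\simeq N_2$.

Thus the generic value is zero, and $e\le1$ by Step 3. Conjugating $X$ by the adjugate map, we get $e'\le1$. Now Step 3 gives $e=0$, and by symmetry $e'=0$.

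\step{5} {\it We have $I\subset U_\gamma$ for some $\gamma$.}

The components of $\det$ define Poisson quadrics in $\PP V$. Suppose that $\PP I\cap\{\det=0\}$ is nonempty. It is coisotropic by Lemma \ref{coisotropic-lem}(i), and it misses $\PP K$ by Step 4.
So its projection to $\PP Q$ is closed and coisotropic. By Lemma \ref{coisotropic-lem}(ii), there is $y\in I$ with $\det y=0$ such that $y\iota$ generates a line subbundle of degree $m$ in $B$.
Since $y$ has rank one, it takes values in this subbundle. This contradicts $e'=0$.

Thus $\det$ defines a finite morphism $\PP I\to\PP H^0(M^2)$. So every point $[y]\in\PP I$ is a component of an intersection of $\PP I$ with Poisson quadrics.
By Lemma \ref{coisotropic-lem}(i), it is a zero of the bracket on $\PP V$, that is, $\Pi(y,y)=y\wedge x$ for some $x\in V$.
Contracting with the differential of a component of $\det$ that is nonzero at $y$, we get $x\in\CC y$. Hence $\Pi(y,y)=0$, so $y\in\bigcup U_\gamma$. The assertion follows.

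\step{6} {\it End of the proof.}
We can assume that $I\subset U$, and we have to show that $\Phi\subset U^*$. Fix a nonzero $f\in I$, with divisor $D$. For $u\in\ker X$ and $\phi\in\Phi$, the vector
$\Pi(f,u;\phi,\cdot)$ lies in $I$ by \eqref{E1}, and in $V'$ by Lemma \ref{decomp-lem}(i). So it is zero. This means that $[\Phi,V'^*]_f\subset\Phi\cap V'^*$.

Suppose that $\Phi\not\subset U^*$. By Lemma \ref{decomp-lem}(ii), $\Phi\cap V'^*$ is then a nonzero ideal in $\fsl_2\ot H^0(\OO_D)$.
Such an ideal contains the tensor product of $\fsl_2$ with the socle of $\OO_{D,p}$ for some $p\in D$.
In other words, $\Phi$ contains all the functionals $L\mapsto\tr(\nu L(p))$ with $\nu\in\fsl(A|_p)$.
If $\nu$ is nilpotent with image $N|_p$, this functional is a nonzero element of $\Phi\cap K_N^\perp$. But this space is zero by Steps 1 and 4.
Hence $\Phi\subset U^*$, and $X\in\End(U)$. \qed

\end{document}
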